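# A Trace Formula for Abelian Symmetry Reduction, Uniform Across Singular Values of the Angular Momentum

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a semiclassical trace formula for the levels with given quantum numbers $m$ in a system with axial symmetry, or with any torus of rotational symmetries. It holds to all orders in $\hbar$, with an error that is uniform from $m=0$ to $|m|\sim1/\hbar$, including singular values of the angular momentum. The selection rule $p_\varphi=m\hbar$ becomes a projection rule: an orbit has to match only those components of $m\hbar$ that belong to rotations which move it. In three dimensions, an unstable orbit on the symmetry axis contributes at leading order for every fixed $m$. A stable one is replaced, to all orders and down to $m=0$, by a helical orbit around it.

## I. Introduction

The Gutzwiller formula [1] expresses the oscillations of a quantum spectrum through classical periodic orbits. For isolated orbits and a smoothing function $\chi$ it reads

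$$\sum_j\chi\Big(\frac{E-E_j}{\hbar}\Big)\simeq\sum_\gamma\frac{T_\gamma\,\hat\chi(t_\gamma)}{2\pi}\,\frac{i^{\nu_\gamma}e^{iS_\gamma/\hbar}}{\sqrt{|\det(1-P_\gamma)|}}.\tag{1.1}$$

Here $t_\gamma$ is the period, $T_\gamma$ the primitive period, $S_\gamma$ the action, $P_\gamma$ the stability matrix and $\nu_\gamma$ a Maslov index.

For a single symmetry class, the orbits need only close up to a symmetry operation [2]. Creagh [3] obtained the formula for continuous Abelian and rotational symmetries. Pal and Biswas [4] gave a direct derivation for axial symmetry, in which the contributing orbits close in the meridian plane and have $p_\varphi=m\hbar$. These derivations suppose that the rotations actually move the orbit. This fails on the axis. The value $p_\varphi=0$ is singular, and every bounded range of $m$ lies within $O(\hbar)$ of it.

Rigorous formulas were proved by Guillemin and Uribe [5] and by Cassanas [6] under regularity assumptions on the reduction, which exclude the axis. Weich [7] removed the assumption on the group action, for one fixed representation, by imposing a dynamical condition under which the usual stationary phase theorem applies. At a stable axial orbit, however, the Hessian degenerates at two rotation angles. Küster and Ramacher [8] expanded the related Witten integrals for circle actions and found that the coefficients jump at singular values. In photoabsorption, corrections to the selection rules for orbits on a node or on the axis are known [9]. To our knowledge, no earlier trace formula has an error uniform in $m$ through a singular value.

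We give such a formula for a torus of any dimension. It covers stable and unstable orbits, including those fixed by only part of the torus. The orbits that enter are those on which $|J-\mu|^2$ is critical, where $J$ is the angular momentum and $\mu$ is $m\hbar$ with a small shift. This organizing principle is due to Witten and Paradan [10] in localization theory. The decomposition of cones that we use comes from that subject [10,11], and the passage to half-line integrals also occurs in [8]. Our contribution is to carry these ideas over to the periodic orbit expansion, with uniform estimates.

Section II derives the formula. Section III specializes it to axial symmetry, Section IV gives examples, and Section V collects the conclusions. Two algebraic steps are placed in the appendices.

## II. Formalism

Let $\mathbb T=\mathbb R^k/2\pi\mathbb Z^k$ act on $\mathbb R^n$ by rotations $R_\phi=\exp\sum_a\phi_aA_a$, and diagonally on $z=(x,p)$. The generators are $J_a=p\cdot A_ax$, and the symplectic form is $\omega(z,z')=x\cdot p'-p\cdot x'$. Projections in $\mathbb R^k$ are orthogonal for the standard scalar product.

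Let $H$ be a smooth invariant Hamiltonian with flow $\Phi_t$. We make the standard assumptions: $H$ is bounded below, $1+|H|$ is an order function that bounds each derivative of $H$ up to a constant, and $\{|H-E_0|\le2\epsilon\}$ is compact. The Weyl quantization $\hat H$ then has $O(\hbar^{-n})$ eigenvalues within $\epsilon$ of $E_0$ [12]. Let $E_{j,m}$, $m\in\mathbb Z^k$, be those whose eigenfunctions satisfy $\psi(R_\phi x)=e^{im\cdot\phi}\psi(x)$. We study

$$d_m(E)=\sum_j\chi\Big(\frac{E-E_{j,m}}{\hbar}\Big),\qquad\chi(u)=\frac1{2\pi}\int\hat\chi(t)e^{itu}dt,\qquad\hat\chi\in C_c^\infty(\mathbb R\setminus0).\tag{2.1}$$

Adopting the term of [4], a *quasi-periodic trajectory* (q.p.t.) $\gamma$ is a time $t_\gamma$ together with an orbit of $\mathbb R\times\mathbb T$ whose points satisfy $\Phi_{t_\gamma}z=R_\phi z$ for some $\phi$. The set $Z_\gamma$ of such $\phi$ is a coset of the isotropy group, whose Lie algebra we call $\mathfrak k_\gamma$. This is a rational subspace of $\mathbb R^k$, and the momentum $J_\gamma$ is orthogonal to it.

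We put $S_\gamma=\int_0^{t_\gamma}p\cdot\dot x\,dt$, and let $T_\gamma$ be the least positive time with $\Phi_tz\in\mathbb Tz$. If $O$ is the tangent space of $\gamma$ at $z$, the linearization of $R_{-\phi}\Phi_{t_\gamma}$ induces a map $P_\gamma(\phi)$ on $\mathcal N=O^\omega/O$.

Fix $\mu_0\in\mathbb R^k$, which may be a singular value of $J$. On the set $\{H=E_0,\ J=\mu_0\}$ we assume:

**(H1)** There is no relative equilibrium: the Hamiltonian vector field is nowhere tangent to the orbits of $\mathbb T$.

**(H2)** For each q.p.t. with $t_\gamma\in\operatorname{supp}\hat\chi$ and each $\phi\in Z_\gamma$, the space $\ker(P_\gamma(\phi)-1)$ is a sum of $q\ge0$ symplectic planes, which $\mathfrak k_\gamma$ rotates with linearly independent weights $w_1,\dots,w_q\in\mathfrak k_\gamma$.

For finite isotropy, (H2) is the usual condition $\det(1-P_\gamma)\neq0$. We choose coordinates $y_j\in\mathbb C$ on the planes, and the signs of the weights, so that the $\mathfrak k_\gamma$-component of $J$ on the kernel is $\sum s_jw_j$, with $s_j=|y_j|^2/2$.

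Finally, fix $\beta\in\mathbb R^k$ with $c\cdot(m+\beta)\neq0$ for all integer $m$ and all rational $c\neq0$. For $k=1$ one can take $\beta=\frac12$. In general it suffices that $1,\beta_1,\dots,\beta_k$ be rationally independent. Put $\mu=\hbar(m+\beta)$. All estimates below are uniform for $|E-E_0|+|\hbar m-\mu_0|<\delta$, with $\delta$ small and fixed.

**The oscillatory integral.** Let $\kappa$ be a smooth cutoff equal to one near $E_0$ and supported within $\epsilon$ of it. For small $|\tau|$, the operator $\kappa(\hat H)e^{-i\tau\hat H/\hbar}$ has, up to $O(\hbar^\infty)$ in trace norm, the kernel [12]

$$(2\pi\hbar)^{-n}\int e^{i(W(\tau,x,\eta)-x'\cdot\eta)/\hbar}\,a(\tau,x,\eta;\hbar)\,d\eta.$$

Here $W$ solves the Hamilton–Jacobi equation with $W(0)=x\cdot\eta$, and is invariant by uniqueness. The amplitude $a\sim\sum\hbar^la_l$ has compact support in $(x,\eta)$, and $a_0=\kappa(H)|\det W_{x\eta}|^{1/2}$.

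Inserting $\kappa(\hat H)^L$ in (2.1) changes it by $O(\hbar^\infty)$. We divide the time into a large fixed number $L\geq2$ of steps and project on the class $m$. With $X=(\eta_0,x_1,\eta_1,\dots,\eta_{L-1},x_L)$, and $A$ the product of the $L$ amplitudes,

$$d_m(E)=\frac{1}{(2\pi)^{k+1}(2\pi\hbar)^{nL}}\int\hat\chi(t)\,A\,e^{i\beta\cdot\phi}\,e^{i\Theta/\hbar}\,dt\,d\phi\,dX+O(\hbar^\infty),\tag{2.2}$$

where $\Theta=\Psi+Et-\mu\cdot\phi$ and

$$\Psi=\sum_{i=0}^{L-1}W(t/L,x_{i+1},\eta_i)-\sum_{i=1}^{L-1}x_i\cdot\eta_i-x_L\cdot R_\phi\eta_0.\tag{2.3}$$

The phase is invariant under simultaneous rotation of all entries of $X$. The angle enters $\Psi$ only through the last term, and

$$\partial_\phi\Psi=J(x_L,R_\phi\eta_0).\tag{2.4}$$

The variable $X$ describes $L$ arcs of the flow, the $i$-th running from $(W_\eta,\eta_i)$ to $(x_{i+1},W_x)$. The equation $\partial_X\Theta=0$ says that they join to form a q.p.t. In that case $\partial_t\Theta=E-H$, $\partial_\phi\Theta=J-\mu$ and $\Psi+Ht=S_\gamma$.

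Away from the stationary set for $(E_0,\mu_0)$, integration by parts gives $O(\hbar^\infty)$. This set is compact. A partition of unity therefore reduces (2.2) to finitely many integrals over small neighbourhoods of stationary points, which we call base points.

**Reduction to an orthant.** Fix a base point, with isotropy algebra $\mathfrak k$, and let $K=\exp\mathfrak k$. Write $\phi=\phi'+\phi''$ with $\phi'\in\mathfrak k$ and $\phi''\perp\mathfrak k$, and split $\mu$ and $J$ in the same way. Note that $\mu_0'=0$.

Appendix A constructs $K$-invariant affine functions $\theta(X)$ that restrict to coordinates on the q.p.t., with $d\theta=dt\,d\phi''$ at the base point. They have two properties.

**(a)** Near the base point, stationarity in $X$ at fixed $\theta$ implies stationarity in $X$.

**(b)** The Hessian $\mathcal H$ of $\Theta$ in $(t,\phi'',X)$, at fixed $(\theta,\phi')$, has kernel $K$-isomorphic to $\ker(P_\gamma-1)$, and

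$$|\det\mathcal H|=|\det(1-P_\gamma)|\prod_i|\det W_{x\eta}|.\tag{2.5}$$

Use $y\in\mathbb C^q$ as coordinates on the kernel, and integrate over a $K$-invariant complement by stationary phase with parameters [13]. The stationary point $Y(y,\phi',\theta,E,\mu'')$ is unique, so it is equivariant in $y$. The new phase has the form $f-\mu'\cdot\phi'$, with $f$ invariant under $K$.

Since the weights are independent, $K$ rotates the $y_j$ independently. By Whitney's theorem on even functions [14], both $f$ and the angular average of the amplitude are smooth functions of $s=(s_1,\dots,s_q)$. The local integral becomes

$$\hbar^{-q}\int_{s\ge0}\int e^{i(f-\mu'\cdot\phi')/\hbar}\,b\;d\phi'\,d\theta\,ds,\qquad b\sim\sum\hbar^lb_l.\tag{2.6}$$

At the base point $\partial_sf=0$, because the Hessian in $y$ vanishes there.

The dependence on $\phi'$ is constrained by the symmetry. For $I\subset\{1,\dots,q\}$ let

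$$\mathfrak k_I=\{v\in\mathfrak k:\ w_j\cdot v=0\text{ for }j\in I\}.$$

If $y_j=0$ for all $j\notin I$, then $Y$ is fixed by $\exp\mathfrak k_I$. By (2.4), $\partial_{\phi'}f$ is then orthogonal to $\mathfrak k_I$, so it lies in the span of the $w_j$, $j\in I$. Apply this to the full set and to the sets omitting one index. We obtain

$$\partial_{\phi'}f=\sum_js_je_jw_j\tag{2.7}$$

with smooth functions $e_j$.

At the base parameters, $Y$ differs from the base point by the kernel vector $y$, up to $O(|y|^2)$. The quadratic form $J'$ is conserved by the linearized flow, so (2.4) gives $\partial_{\phi'}f=\sum s_jw_j+O(|y|^3)$. Thus $e_j=1$ at the base point, and we may assume $e_j\geq\frac12$.

We now extend $f$ and the $b_l$ to negative $s_j$ by Seeley's linear extension operator [14], one variable at a time, keeping the support of $b_l$ small. This operator commutes with $\partial_{\phi'}$ and preserves vanishing on each face $s_j=0$. Hence (2.7) remains true.

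**Decomposition of the orthant.** For each $I$, write $\mu'=\mu_I+\hbar\xi_I$, with $\xi_I\in\mathfrak k_I$ and $\mu_I$ in the span of the $w_j$, $j\in I$. Consider the coordinates of $\mu_I/\hbar$ in this basis, and the numbers $\xi_I\cdot w_j$ for $j\notin I$. All are nonzero rational linear forms in $m+\beta$, so none of them vanishes.

Call $I$ *admissible* if the coordinates of $\mu_I$ are all positive; the empty set is admissible. Put $\epsilon_j^I=-\operatorname{sgn}(\xi_I\cdot w_j)$. Appendix B shows that, for almost all $s$,

$$\prod_j\mathbf 1[s_j>0]=\sum_{I\ \text{admissible}}\ \prod_{j\notin I}\epsilon_j^I\,\mathbf 1[\epsilon_j^Is_j>0].\tag{2.8}$$

Insert this in (2.6), fix an admissible $I$, and drop the label $I$ from $\xi$ and $\epsilon_j$. Write $\phi'=u+v$, with $v\in\mathfrak k_I$ and $u\perp\mathfrak k_I$.

The variables $s_I=(s_j)_{j\in I}$ now run over whole lines. By (2.7), the Hessian in $(s_I,u)$ at $s=0$ has a vanishing $uu$ block and an invertible off-diagonal block. Stationary phase in these variables leaves

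$$\hbar^{|I|-q}\prod_{j\notin I}\epsilon_j\int_{\epsilon_js_j>0}\int e^{ig/\hbar-i\xi\cdot v}\,c\;dv\,d\theta\,d\bar s,\qquad\bar s=(s_j)_{j\notin I}.\tag{2.9}$$

The phase $g$ and the coefficients of $c\sim\sum\hbar^lc_l$ are smooth in $(\bar s,v,\theta,E,\mu''+\mu_I)$ and do not depend on $\xi$. Moreover

$$\partial_vg=\sum_{j\notin I}s_je_j\bar w_j,\tag{2.10}$$

where the projections $\bar w_j$ of $w_j$ on $\mathfrak k_I$ are linearly independent.

At $\bar s=0$, the stationary point satisfies $\sum_{j\in I}s_je_jw_j=\mu_I$. Admissibility gives $s_j>0$ for $j\in I$, so the point lies in the original domain. By (a), it lies on a q.p.t. $\gamma$, with $\mathfrak k_\gamma=\mathfrak k_I$ and $J_\gamma=\mu''+\mu_I$.

By uniqueness of the stationary point, varying $\theta$, $v$ or the arguments of the $y_j$ only moves it along $\gamma\times Z_\gamma$. In particular $g_0=g|_{\bar s=0}$ is constant in $(v,\theta)$. The trajectory obeys the selection rule

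$$H=E,\qquad\mathfrak k_\gamma\perp\mu_0,\qquad J_\gamma=\hbar(m+\beta-\xi_\gamma),\tag{2.11}$$

where $\xi_\gamma$ denotes the projection of $m+\beta$ on $\mathfrak k_\gamma$.

Conversely, a q.p.t. that obeys (2.11) has $|J_\gamma-\mu_0|\le|\mu-\mu_0|$. If $t_\gamma\in\operatorname{supp}\hat\chi$ and $\delta$ is small, it therefore lies where the partition of unity sums to one. In each neighbourhood that it meets, it is the stationary point of the term $I=\{j:y_j\ne0\}$, which is admissible by (2.7). Each pair of a neighbourhood and a set $I$ yields at most one q.p.t., so their number is bounded.

**The uniform estimate.** Write $g=g_0+\sum_{j\notin I}s_j\psi_j(\bar s,v)$ and substitute $\bar s=\hbar\sigma$ in (2.9). This removes the prefactor $\hbar^{|I|-q}$. It remains to study, at $\varepsilon=\hbar$, the integrals

$$\mathcal I(\varepsilon)=\int_{\epsilon_j\sigma_j>0}d\sigma\int dv\;e^{i\Upsilon}c_l(\varepsilon\sigma,v),\qquad\Upsilon=\sum_{j\notin I}\sigma_j\psi_j(\varepsilon\sigma,v)-\xi\cdot v.$$

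The signs were chosen so that $\sigma_j\,\xi\cdot\bar w_j\le0$ throughout this domain. Hence (2.10) gives

$$|\partial_v\Upsilon|^2=\Big|\sum\sigma_je_j\bar w_j-\xi\Big|^2\ \ge\ |\xi|^2+C^{-1}|\sigma|^2.\tag{2.12}$$

The constant does not depend on $m$, however close $m$ is to a wall between different choices of signs.

Higher $v$-derivatives of $\Upsilon$ are $O(|\sigma|)$, and each $\varepsilon$-derivative of the integrand costs a factor $O(1+|\sigma|^2)$. Integration by parts in $v$ therefore bounds the inner integral, and each of its $\varepsilon$-derivatives, by $C_M(1+|\xi|+|\sigma|)^{-M}$ for every $M$. So $\mathcal I$ is smooth for $\varepsilon\ge0$, and all its derivatives decay rapidly in $\xi$. Taylor's formula at $\varepsilon=0$ gives an expansion in powers of $\hbar$ with uniform remainder.

In the Taylor coefficients the $\sigma$ integrals are elementary:

$$\epsilon\int_{\epsilon\sigma>0}\sigma^ae^{i\sigma\psi}d\sigma=a!\,i^{a+1}(\psi+i0\epsilon)^{-a-1}.$$

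Each coefficient is thus the integral of $e^{-i\xi\cdot v}$ against a finite sum of distributions

$$(\text{smooth function})\times\prod_{j\notin I}\big(\psi_j(0,v)+i0\epsilon_j\big)^{-a_j-1}.\tag{2.13}$$

Since $\partial_v\psi_j(0,v)=e_j\bar w_j$, each $\psi_j(0,v)$ is a positive smooth multiple of $\bar w_j\cdot v-\text{const}$.

**The coefficients.** Hold a selected $\gamma$ fixed, and take $\phi\in Z_\gamma$ with $\det(1-P_\gamma(\phi))\neq0$. Integrate the integrand of (2.2), near $\gamma$, over $t$, $X$ and the angles $\phi+\zeta$ with $\zeta\perp\mathfrak k_\gamma$. For these angles $\mu\cdot\zeta=J_\gamma\cdot\zeta$.

By (b), applied at the points of $\gamma$, this is an ordinary stationary phase integral with nondegenerate critical manifold $\gamma$. We define $F_{\gamma,l}$ by writing its expansion, with the prefactor of (2.2), as

$$\frac{e^{iS_\gamma/\hbar-im\cdot\phi}}{\operatorname{vol}Z_\gamma}\sum_l\hbar^lF_{\gamma,l}(\phi).\tag{2.14}$$

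These functions depend on $m$ and $\hbar$ only through $\gamma$. The volume of $\gamma$ in the measure $dt\,d\zeta$ is $(2\pi)^kT_\gamma/\operatorname{vol}Z_\gamma$. Hence (2.5) gives

$$F_{\gamma,0}=\frac{T_\gamma\,\hat\chi(t_\gamma)}{2\pi D_\gamma(\phi)},\qquad D_\gamma=i^{-\nu}\sqrt{|\det(1-P_\gamma(\phi))|},\tag{2.15}$$

where the integer $\nu$ is half the signature of $\mathcal H$.

On each component of $Z_\gamma$, the $F_{\gamma,l}$ are rational. Indeed, by (2.3), all Taylor coefficients of the phase are trigonometric polynomials in $\phi$. The Hessian splits into a block on the variables fixed by $\mathfrak k_\gamma$, which is independent of $\phi$, and a block on the rotated variables. By invariance, the second block is a Hermitian form $Q(\phi)$ for the complex structure defined by the rotations. Its Gaussian integral is proportional to $1/\det Q(\phi)$. Thus $D_\gamma$ is a constant multiple of the trigonometric polynomial $\det Q$, and $F_{\gamma,l}$ is a trigonometric polynomial divided by a power of $D_\gamma$.

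Our successive integrations compute the same expansion (2.14), because the endpoint expansions of $\int_0^\infty ds_j$ and $-\int_{-\infty}^0ds_j$ agree wherever $\psi_j\ne0$. After integration over $\theta$ and summation over neighbourhoods, the distributions (2.13) therefore reproduce $F_{\gamma,l}$ off the zeros of $D_\gamma$.

It remains to compare them at the zeros. After the eliminations above, the Hessian in the plane of $y_j$, $j\notin I$, is $\psi_j(0,v)$ times the identity. All other directions normal to $\gamma$ are nondegenerate. So $D_\gamma$ is locally $\prod_{j\notin I}\psi_j(0,v)$ times a nonvanishing function.

Since $\epsilon_j$ is the sign of $-\xi\cdot\bar w_j$, each distribution (2.13) is a smooth function times a power of $1/D_\gamma(\phi-i0\xi)$. The smooth factor of their sum is determined by its values off the zeros. The sum is consequently the boundary value $F_{\gamma,l}(\phi-i0\xi)$. We have proved our main result.

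**Theorem.** *Assume (H1) and (H2). There is $\delta>0$ such that, for every $N$,*

$$d_m(E)=\sum_\gamma e^{iS_\gamma/\hbar}\sum_{l<N}\hbar^l\int_{Z_\gamma-i0\xi_\gamma}e^{-im\cdot\phi}F_{\gamma,l}(\phi)\,d\phi+O(\hbar^N)\tag{2.16}$$

*as $\hbar\to0$, uniformly in all $E$ and $m$ with $|E-E_0|+|\hbar m-\mu_0|<\delta$. The sum runs over the boundedly many q.p.t. with $t_\gamma\in\operatorname{supp}\hat\chi$ that satisfy (2.11). The measure $d\phi$ is invariant and has total mass one. The $F_{\gamma,l}$ are the rational functions defined by (2.14), with leading term (2.15). Each integral is $O((1+|\xi_\gamma|)^{-M})$ for every $M$, uniformly.*

By compactness, finitely many such formulas cover any compact set of pairs $(E_0,\mu_0)$ on which the hypotheses hold. If all isotropy groups are finite, then $\xi_\gamma=0$, the integral is a finite average, and the leading term is Creagh's [3]. In general, $\hbar\xi_\gamma$ is the part of the momentum that the orbit cannot carry. It suppresses the contribution but does not forbid it.

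## III. Axial Symmetry

Let a circle act nontrivially on $\mathbb R^n$, and take $\beta=\frac12$ and $\mu_0=0$. Rule (2.11) selects two kinds of trajectories:

- those with finite isotropy and $p_\varphi=\hbar(m+\frac12)$;
- the periodic orbits fixed by the circle, which we call axial.

For an axial orbit $Z_\gamma$ is the whole circle. The contour lies just below the real line if $m\ge0$, and just above it if $m<0$.

We claim that every $F_{\gamma,l}$ of an axial orbit tends to zero as $|\operatorname{Im}\phi|\to\infty$. The last term of (2.3) depends on $\phi$ only through a quadratic form in the rotated variables, and there are no angles $\zeta$ to integrate. So $\phi$ enters the stationary phase coefficients only through $Q^{-1}$ and the factor $1/\det Q$.

Suppose $d_w$ planes of $\mathbb R^n$ rotate with weight $w>0$. The corresponding block $Q_w$ of $Q$ is a constant matrix plus two $d_w\times d_w$ blocks proportional to $e^{\pm iw\phi}$. Its minors are therefore Laurent polynomials in $e^{iw\phi}$ with exponents between $-d_w$ and $d_w$.

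On the other hand, $(\det Q)^2$ is proportional to $\det(1-P_\gamma(\phi))$. Since $P_\gamma(0)$ is invertible, this determinant attains the exponents $\pm2\sum wd_w$ in $e^{i\phi}$. Hence each $\det Q_w$ attains both of its extreme exponents. It follows that $Q^{-1}$ is bounded at infinity and $1/\det Q\to0$, which proves the claim.

We may now push the contour to infinity in the half-plane where $e^{-im\phi}$ is bounded. This gives

$$\int e^{-im\phi}F_{\gamma,l}\,d\phi=\sum_{\phi_p}q_{p,l}(m)\,e^{-im\phi_p},\tag{3.1}$$

where the $q_{p,l}$ are polynomials and $\phi_p$ runs over the zeros of $D_\gamma$ in that open half-plane, modulo $2\pi$. Such zeros come only from multipliers off the unit circle. Thus an axial orbit contributes terms that decay exponentially in $|m|$. *If all its multipliers lie on the unit circle, its term in (2.16) vanishes to all orders.*

Consider in particular $H=\frac12p^2+V(\rho,z)$ in three dimensions, the setting of [4]. Hypothesis (H1) says that $E_0$ is not a critical value of $V$. For an axial orbit, let $M$ be the $2\times2$ monodromy matrix, over the time $t_\gamma$, of the equation

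$$\ddot x+V_{\rho\rho}(0,z(t))\,x=0.$$

Then $P_\gamma(\phi)=R_{-\phi}\otimes M$, and

$$\det(1-P_\gamma(\phi))=(\operatorname{tr}M-2\cos\phi)^2.\tag{3.2}$$

Hypothesis (H2) holds for this orbit exactly when $|\operatorname{tr}M|\ne2$. If $M$ has a real eigenvalue $\Lambda$ with $|\Lambda|>1$, then

$$\frac1{2\pi}\int_0^{2\pi}\frac{e^{-im\phi}\,d\phi}{|\operatorname{tr}M-2\cos\phi|}=\frac{\Lambda^{-|m|}}{|\Lambda-\Lambda^{-1}|}.$$

Write $\varphi_\gamma$ for the angle through which an off-axis q.p.t. turns. Uniformly for $|m|<\delta/\hbar$ and $E$ near $E_0$, with $\delta$ small,

$$\begin{aligned}d_m(E)={}&\sum_{\substack{\text{off axis}\\p_\varphi=\hbar(m+1/2)}}\frac{T_\gamma\hat\chi(t_\gamma)}{2\pi}\,\frac{i^{\nu_\gamma}e^{iS_\gamma/\hbar-im\varphi_\gamma}}{\sqrt{|\det(1-P_\gamma)|}}\\&+\sum_{\substack{\text{axial}\\\text{unstable}}}\frac{T_\gamma\hat\chi(t_\gamma)}{2\pi}\,i^{\nu_\gamma}e^{iS_\gamma/\hbar}\,\frac{\Lambda_\gamma^{-|m|}}{|\Lambda_\gamma-\Lambda_\gamma^{-1}|}+O(\hbar).\end{aligned}\tag{3.3}$$

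For an orbit that stays away from the axial part of phase space, the half-integer shift is immaterial at this order. The reduced action $\bar S=S-p_\varphi\varphi$ satisfies $\partial\bar S/\partial p_\varphi=-\varphi$, so $S_\gamma-\hbar m\varphi_\gamma=\bar S(\hbar m)+O(\hbar^2)$. This recovers the phase of [3,4].

The shift matters near a stable axial orbit, with $\operatorname{tr}M=2\cos\alpha$. The kernel in (H2) is then a plane at $\phi=\alpha$ and a plane at $\phi=-\alpha$. Their weights have opposite signs, because $p_\varphi$ has signature $(2,2)$ on $\mathcal N$. For every $m$, exactly one of the two gives an admissible set $I=\{1\}$. The resulting q.p.t. is a helix around the axis, and it carries the entire contribution of the axial orbit, even at $m=0$.

The second sum in (3.3) is absent from the formula of [4]. For fixed $m$, its amplitude is just a Fourier coefficient of the rotated Gutzwiller amplitude and needs only ordinary stationary phase, as in [7]. It is of the same order in $\hbar$ as the first sum, although for $m\ne0$ the orbit violates $p_\varphi=m\hbar$.

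## IV. Some Examples

The oscillator $V=\frac12(z^2+\Omega^2\rho^2)$, with $\Omega$ irrational, provides an exact check of the stable case. Its levels are $\hbar(l+\frac12)+\hbar\Omega(2j+|m|+1)$. The trace of the propagator in the class $m$ is therefore

$$\frac{e^{-i|m|\Omega t}}{(2i\sin\frac t2)(2i\sin\Omega t)},$$

evaluated at $t-i0$. Let $\hat\chi$ be supported close to $t=2\pi r$, for an integer $r\neq0$, and away from all other poles. The residue gives

$$d_m(E)=(-1)^r\hat\chi(2\pi r)\,e^{2\pi irE/\hbar}\,\frac{e^{-i|m|\alpha}}{2i\sin\alpha}+O(\hbar^\infty),\qquad\alpha=2\pi r\Omega,\tag{4.1}$$

uniformly for $\Omega\hbar|m|\le E/2$.

The selected helix has $T_\gamma=2\pi$, $S_\gamma=2\pi rE$, $\varphi_\gamma=\alpha\operatorname{sgn}(m+\frac12)$ and $\sqrt{|\det(1-P_\gamma)|}=2|\sin\alpha|$. Its term in (3.3) has the form (4.1), with the remaining power of $i$ as Maslov factor. No separate axial term appears, in agreement with (3.1).

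A larger torus produces orbits of an intermediate kind. Take a potential $V(\rho_1,\rho_2,z)$ in five dimensions, and $\beta\in(0,1)^2$. Suppose an axial orbit is stable in the first plane and unstable in the second. Its leading integral factorizes and vanishes. The contribution comes from the helix in the first plane, with $J=(\hbar(m_1+\beta_1),0)$, which is still fixed by the second circle. Integration over that circle gives the factor $\Lambda^{-|m_2|}/|\Lambda-\Lambda^{-1}|$, where $\Lambda$ is evaluated on the helix. The theorem describes this term uniformly from $m_1=0$ to $|m_1|\sim1/\hbar$.

Our proof does not cover hard walls, so the following remark is only an extrapolation. In the cavity of [4], with radius proportional to $1+0.2P_2(\cos\theta)$, the length of the axis times the curvature at a pole equals $3$. The axial orbit then has $\operatorname{tr}M=2[2(1-3)^2-1]=14$ and $\Lambda=7+4\sqrt3$. Equation (3.3) would give it the factor $(7-4\sqrt3)^{|m|}/(8\sqrt3)$. This suggests that its peak in the length spectrum is weak because of its instability, and not because it is of lower order in $\hbar$.

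## V. Conclusions

We have derived a symmetry reduced trace formula that needs no regularity assumption on the torus action. The results are as follows.

- Under (H1) and (H2), the expansion (2.16) holds to all orders. Its error is uniform in the quantum numbers across singular values of the angular momentum.
- The orbits are selected by the projection rule (2.11). Those with continuous isotropy enter through contour integrals of rational functions, which decay rapidly in the unmatched quantum numbers.
- For axial symmetry in any dimension, these integrals are finite sums of residues.
- In three dimensions, an unstable axial orbit contributes at leading order for every fixed $m$. A stable one is represented exactly, to all orders, by its helical satellite.

We have not treated the smooth term at $t=0$, bifurcations at which (H2) fails, hard walls or non-Abelian groups.

## Appendix A

We construct $\theta$ and prove (a) and (b). Suppose that the arcs join, and that $z_*=(x_1,\eta_1)$ is not a relative equilibrium. Let $C=(H,J'')$, with $J''$ expressed in an orthonormal basis. The Hamiltonian vectors $o_i$ of the components of $C$ at $z_*$ form a basis of $O$, and they are fixed by $K$. Projecting on the $K$-fixed subspace shows that nearby points are not relative equilibria either, and that their isotropy algebras lie in $\mathfrak k$.

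The $K$-fixed subspace is symplectic. We can therefore choose $K$-fixed vectors $o_i^*$ that span an isotropic space $O^*$ and satisfy $\omega(o_i,o_j^*)=dC_i(o_j^*)=\delta_{ij}$. Then $\mathbb R^{2n}=O\oplus\mathcal N\oplus O^*$, with $\mathcal N$ identified with $(O+O^*)^\omega$. Define

$$\theta_i=\omega\big((x_1,\eta_1)-z_*,\,o_i^*\big).$$

Let $z_i$ be the initial point of arc $i$, and let $\Delta_i$ be the final point of the preceding arc minus $z_i$. For $i=0$ we use the last arc, rotated by $R_{-\phi}$, and put $x_0=R_{-\phi}x_L$. By (2.3), the derivative of $\Psi$ in $(x_i,\eta_i)$ is $\omega(\,\cdot\,,\Delta_i)$.

Stationarity at fixed $\theta$ thus means that $\Delta_i=0$ for $i\ne1$ and $\Delta_1\in O^*$. Then $z_1+\Delta_1=R_{-\phi}\Phi_tz_1$, so $C(z_1+\Delta_1)=C(z_1)$. Since $dC$ is invertible on $O^*$, this forces $\Delta_1=0$ near the base point. This proves (a).

For (b), border the Hessian with the constraints $\theta=0$ and multipliers $c_i$. This preserves the kernel and the modulus of the determinant. The bordered matrix is the linearization of the system

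$$\partial_{t,\phi''}\Theta=0,\qquad\Delta_i=0\ \ (i\neq1),\qquad\Delta_1=\sum c_io_i^*,\qquad\theta=0.$$

Replacing $X$ by $(z_0,\dots,z_{L-1})$ contributes the Jacobian $\prod|\det W_{x\eta}|$. The equations $\Delta_i=0$ then eliminate all $z_i$ except $z_1$, with unit Jacobian. Let $\mathcal M$ be the linearization of $R_{-\phi}\Phi_t$, and denote variations by dots. The remaining equations are

$$(\mathcal M-1)\dot z_1+\dot t\,o_H-\sum_a\dot\phi''_a\,o_a=\sum c_io_i^*,\qquad dC(\dot z_1)=0,\qquad\dot\theta=0.$$

Since $dC\circ\mathcal M=dC$, the $O^*$ component of the first equation gives $c=0$. The last two equations remove the $O^*$ and $O$ components of $\dot z_1$. The $O$ component of the first equation then determines $(\dot t,\dot\phi'')$. Each of these steps is $K$-equivariant and has unit Jacobian. What remains is $(P_\gamma-1)\dot z_1=0$ on $\mathcal N$, which proves (b).

## Appendix B

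We prove (2.8), which is a form of Langlands' combinatorial lemma [11]. Substitute $\epsilon\,\mathbf 1[\epsilon s>0]=\mathbf 1[s>0]-\mathbf 1[\epsilon<0]$ on the right and expand. For $B\subset\{1,\dots,q\}$, the coefficient of $\prod_{j\notin B}\mathbf 1[s_j>0]$ is

$$\sum_{I\subset B}(-1)^{|B\setminus I|}\,\mathbf 1\big[I\text{ admissible, and }\xi_I\cdot w_j>0\text{ for all }j\in B\setminus I\big].\tag{B1}$$

It equals one for empty $B$. We must show that it vanishes otherwise.

Let $w_j^*$ be the basis dual to $(w_j)_{j\in B}$ in their span. Then

$$\mu_B=\mu_I+\hbar\sum_{j\in B\setminus I}(\xi_I\cdot w_j)\,w_j^*.$$

The condition in (B1) therefore says that $\mu_B$ lies in the open cone generated by the $w_j$, $j\in I$, and the $w_j^*$, $j\in B\setminus I$. By the choice of $\beta$, it lies on the boundary of none of these cones.

Consider the map $x\mapsto\sum x_j^+w_j+\sum x_j^-w_j^*$ on $\mathbb R^B$, where $x^\pm=\max(\pm x,0)$. The two sums are orthogonal, so the map is proper. It sends the orthant whose positive coordinates are $I$ linearly onto the cone just described. In the basis $w_j$, its determinant there is $(-1)^{|B\setminus I|}$ times a principal minor of the inverse Gram matrix, and that minor is positive. Hence (B1) is the degree of the map.

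Deform the scalar product linearly to one in which the $w_j$ are orthonormal. This gives a proper homotopy to the map $x\mapsto\sum|x_j|w_j$, which is not surjective. The degree is therefore zero.
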